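\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal First-Order Algorithms for\\ Approximate Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first-order algorithm learns about a game by evaluating the gradients of the
payoff functions at mixed strategy profiles. We determine the smallest $\eps$
for which $T$ rounds of such queries can guarantee an $\eps$-Nash equilibrium,
for every $T$ and every interaction network, as the number $n$ of actions grows.
The answer is the value of a problem about dice with faces $0,\dots,T$. A
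weighted form of fictitious play attains this value with one query per round. No
deterministic algorithm improves on it by a constant when $T=o(\log n)$, even
with $\sqrt n$ exact queries per round. In particular, fictitious play is optimal
for polymatrix games, with guarantee $\frac12+\frac1{2T+2}$. For bimatrix games,
every $\eps<\frac12$ requires $\Omega(\log n)$ rounds, even if the game is
constant-sum, and this is tight for $\eps\ge0.382$. The same guarantees are
optimal for randomized algorithms that observe payoff vectors, over a shorter
range of $T$.
\end{abstract}

\section{Introduction}

\paragraph{First-order algorithms.}
Fictitious play, multiplicative weights, regret matching and gradient ascent all
access a game in the same way. They propose a mixed strategy profile, and they
are told what each action would earn against it. These numbers are partial
derivatives of the payoff functions, so such procedures are called
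\emph{first-order algorithms}. How close to equilibrium can a first-order
algorithm get in a given number of rounds?

Several guarantees are known for games with payoffs in $[0,1]$. In a bimatrix
game, one round of best responses yields a $\frac34$-Nash equilibrium~\cite{GP},
and two rounds yield a $\frac12$-Nash equilibrium~\cite{DMP}. With $k$ players,
$k$ rounds yield $1-\frac1k$~\cite{BGR,HRS}. Conitzer~\cite{Con} showed that $T$
rounds of fictitious play in a bimatrix game yield $\frac12+\frac1{2T+2}$.

These algorithms keep only the position of the largest entry of each payoff
vector, so one might expect to do better by using the whole vector. The lower
bounds that match their guarantees do not exclude this. They concern fictitious
play itself~\cite{Con,GSSV}, strategies with small support~\cite{FNS,BGR,HRS},
or queries to single payoffs~\cite{FS}. In contrast, the answer to a first-order
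query can depend on every payoff in the game. Indeed, Hadiji, Sachs, van Erven
and Koolen~\cite{HSEK} showed that one query identifies a matrix whose entries
come from a known countable set.

\paragraph{Network games.}
We study the question for an arbitrary \emph{network}, which specifies whose
actions can affect whose payoffs. Normal-form games, graphical games and
polymatrix games are special cases. To each network we attach a problem about
dice. Every player is given a die with faces in $\{0,\dots,T\}$, and wins an
interaction by rolling strictly more than the other players in it. We load the
dice so as to maximize the smallest winning probability, and call the optimum
$D_T$.

\paragraph{Our contribution.}
We prove that the best guarantee achievable in $T$ rounds is $1-D_T$, up to an
error that vanishes as the number $n$ of actions grows. The following table lists
some cases.

\begin{center}
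\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Games & Rounds & Optimal guarantee\\
\hline
Bimatrix & $T=1$ & $3/4$\\
Bimatrix & $T\ge2$ & $1/2$\\
$k$ players & $T=1$ & $1-(k-1)^{k-1}/k^k$\\
$k$ players & $T\ge k$ & $1-1/k$\\
Directed ring of $k$ players & $T\ge2k$ & $1/\bigl(4\cos^2\frac{\pi}{k+2}\bigr)$\\
Polymatrix, worst case over graphs & $T\ge1$ & $\frac12+\frac1{2T+2}$\\
\hline
\end{tabular}
\end{center}

The upper bound is a common generalization of the algorithms above, and our main
result is the lower bound. It applies to every deterministic algorithm, even a
centralized one that makes polynomially many queries per round and sees the exact
derivatives of every payoff with respect to every player's strategy. For a fixed
number of players and a fixed error, it holds for up to $c\log n$ rounds. This
range cannot be extended in general, because $O(\log n)$ rounds suffice to beat
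$\frac12$ in bimatrix games.

The difficulty is to hide part of the game from exact queries. We build a game in
which higher-ranked actions beat lower-ranked ones, and we add one rank per round.
Each addition is a rank-one matrix that is orthogonal, on both sides, to all
earlier queries. The payoffs stay bounded because we allow a few actions to have
a random rank.

For randomized algorithms our result is weaker. We obtain the same value
$1-D_T$, but only for $O(\log\log n)$ rounds, and only when each payoff is
differentiated with respect to its owner's strategy.

\paragraph{Related work.}
First-order lower bounds have mostly been studied for zero-sum games, where
$O(\log n)$ queries suffice for any constant accuracy~\cite{FSch}. Hadiji et
al.~\cite{HSEK} asked for the optimal number of queries as a function of $\eps$
and $n$. Kornowski and Shamir~\cite{KS} proved lower bounds that are polynomial
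in $1/\eps$, and Tsuchiya~\cite{Tsu} recently obtained a query lower bound that
is tight for small constant accuracy. For deterministic algorithms, our
Corollary~\ref{cor:two} determines the dependence on $n$ for every constant
$\eps<\frac12$. For polymatrix games, the guarantee $\frac12+\delta$ was first
obtained in polynomial time by Deligkas, Fearnley, Savani and
Spirakis~\cite{DFSS}, using descent on the maximum regret.

Our proofs borrow several standard ideas. The hard games are finite versions of
the game of naming the larger number. Fixing the input while the queries arrive
is the resisting oracle method~\cite{NY}, and revealing one hidden layer per
round is familiar from lower bounds for parallel algorithms~\cite{KUW,BS}.
Lemma~\ref{lem:split} is the basic-solution argument of discrepancy
theory~\cite{BF}. The treatment of Gaussian noise in the appendix follows
Simchowitz, El Alaoui and Recht~\cite{SER}.

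\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\Delta_n$ for the probability vectors on
$[n]$. The indicator vector of a set $A$ is $\one_A$, the $a$th unit vector is
$e_a$, and the all-ones matrix is $J$. For a vector $z$, we put
$z(A)=\sum_{a\in A}z(a)$.

\paragraph{Network games.}
There are $k\ge2$ players. A \emph{network} gives each player $i$ nonnegative
weights $w_{iS}$, indexed by the nonempty sets $S\subseteq[k]\setminus\{i\}$,
with $\sum_Sw_{iS}=1$. In a game on this network, every player has action set
$[n]$, and there is a \emph{local payoff function}
$U_{iS}:[n]\times[n]^S\to[0,1]$ for each $i$ and $S$. Its multilinear extension
is
\[
u_{iS}(x)=\sum_{a\in[n]}\sum_{b\in[n]^S}U_{iS}(a,b)\,x_i(a)\prod_{j\in S}x_j(b_j).
\]
The payoff of player $i$ under a profile $x\in\Delta_n^k$ is
$u_i(x)=\sum_Sw_{iS}u_{iS}(x)$.

If each player $i$ puts all weight on one set $N(i)$, we have a \emph{graphical
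game}. The case $N(i)=[k]\setminus\{i\}$ gives all $k$-player games. If only
singletons have positive weight, we have a \emph{polymatrix game}.

\paragraph{Approximate equilibria.}
Let $v_{iS}(x)\in[0,1]^n$ be the gradient of $u_{iS}$ with respect to $x_i$, and
let $v_i(x)=\sum_Sw_{iS}v_{iS}(x)$. Thus $v_i(x)(a)$ is the payoff of action $a$
against $x$. The \emph{regret} of player $i$ and the maximum regret are
\[
f_i(x)=\max_av_i(x)(a)-u_i(x),\qquad f(x)=\max_if_i(x).
\]
A profile with $f(x)\le\eps$ is an \emph{$\eps$-Nash equilibrium} ($\eps$-NE).

\paragraph{Queries.}
An algorithm knows the network and $n$, but not the payoffs. A \emph{gradient
query} names a profile $z$, and returns the exact gradient of every $u_{iS}$ at
$z$ with respect to all of its variables. A \emph{payoff-vector query} returns
only the vectors $v_{iS}(z)$. For a bimatrix game $(R,C)$, a payoff-vector query
returns $Rz_2$ and $C^\top z_1$, while a gradient query also returns $R^\top z_1$
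and $Cz_2$.

A \emph{$(T,Q)$-algorithm}, where $T,Q\ge1$, works in $T$ rounds. In each round
it makes at most $Q$ queries, which may depend on the answers from earlier
rounds. It then outputs an arbitrary profile. Its computation is unrestricted. We
may assume that it is defined on all sequences of answers, whether or not they
come from a game.

\paragraph{Dice.}
A \emph{die} is a probability distribution on $\{0,\dots,T\}$.

\begin{definition}
Let $p=(p_1,\dots,p_k)$ be dice, and let $X_j\sim p_j$ be independent. The
\emph{winning probability} of player $i$, and the \emph{dice value} of the
network, are
\[
W_i(p)=\sum_Sw_{iS}\Pr[X_i>X_j\text{ for all }j\in S],
\qquad D_T=\max_p\min_iW_i(p).
\]
\end{definition}
The maximum exists by compactness. It does not depend on $n$.

\section{The algorithm}

The algorithm is given dice $p$, and it writes an action $a_i^t$ on face $t$ of
each die $i$. This action is chosen to be best when the opponents roll less than
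$t$. Let $P_j(t)=\sum_{s<t}p_j(s)$.

\begin{tcolorbox}[title=Algorithm 1]
\begin{enumerate}
\item Choose an arbitrary action $a_i^0$ for every player $i$.
\item For $t=1,\dots,T$:
\begin{enumerate}
\item Make a payoff-vector query at the profile $z$ with
$z_j=\sum_{s<t}p_j(s)\,e_{a_j^s}/P_j(t)$. If $P_j(t)=0$, then $z_j$ is arbitrary.
\item For every $i$, let $a_i^t$ be the index of a largest entry of
\[
c_i^t=\sum_Sw_{iS}\Bigl(\prod_{j\in S}P_j(t)\Bigr)v_{iS}(z).
\]
\end{enumerate}
\item Output the profile $x$ with $x_i=\sum_{t=0}^Tp_i(t)\,e_{a_i^t}$.
\end{enumerate}
\end{tcolorbox}

\begin{theorem}\label{thm:upper}
The output of Algorithm 1 satisfies $f_i(x)\le1-W_i(p)$ for every $i$. With
optimal dice, it is a $(1-D_T)$-NE.
\end{theorem}

\begin{proof}
Fix $i$, and let $m_t=\sum_Sw_{iS}\prod_{j\in S}P_j(t)$. Under $x$, player $j$
rolls $X_j\sim p_j$ and plays the action on that face. Fix $t\ge1$, and split the
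expectation that defines $v_{iS}(x)$ according to whether $X_j<t$ for all
$j\in S$. Summing over $S$ gives $v_i(x)=c_i^t+r$, where every entry of $r$ lies
in $[0,1-m_t]$. Since $a_i^t$ maximizes $c_i^t$, we get
\[
\max_av_i(x)(a)-v_i(x)(a_i^t)\le1-m_t.
\]
This also holds for $t=0$, because $m_0=0$. Averaging over $t\sim p_i$ gives
$f_i(x)\le1-\sum_tp_i(t)m_t=1-W_i(p)$.
\end{proof}

Our main result says that this guarantee is optimal.

\begin{theorem}\label{thm:main}
Fix a network with $k$ players and $\eta\in(0,1)$, and suppose that
\[
n\ge4TQ\,(10k/\eta)^{T+1}.
\]
For every deterministic $(T,Q)$-algorithm with gradient queries, there is a game
on the network for which its output $x$ satisfies $f(x)\ge1-D_T-\eta$.
\end{theorem}

For fixed $k$ and $\eta$, the condition allows $Q=\sqrt n$ and $T=c\log n$, where
$c=c(k,\eta)>0$. We prove the theorem in two steps. In Section~\ref{sec:ranked}
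we describe games in which a profile can beat the dice value only by finding
actions of the top rank. In Section~\ref{sec:adversary} we construct such a game
whose top rank stays hidden for $T$ rounds.

The first step also leads to the following bound for randomized algorithms, which
is proved in Appendix~\ref{app:random}.

\begin{theorem}\label{thm:random}
Fix a network with $k$ players and $\eta\in(0,1)$, and suppose that $n\ge2$ and
\[
n^{1/4^T}\ge2048\,k^4Q\ln n/\eta^4.
\]
For every randomized $(T,Q)$-algorithm with payoff-vector queries, there is a
game on the network for which $f(x)\ge1-D_T-\eta$ with probability at least
$1-\eta$.
\end{theorem}

\section{Ranked games}\label{sec:ranked}

Given $n\times n$ matrices $M_{ij}$ for all $i\ne j$, the associated
\emph{product game} has local payoffs
$U_{iS}(a,b)=\prod_{j\in S}M_{ij}(a,b_j)$. In this game,
\begin{equation}\label{eq:product}
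u_{iS}(z)=\sum_az_i(a)\prod_{j\in S}(M_{ij}z_j)(a).
\end{equation}

\begin{definition}\label{def:ranked}
A product game whose matrices have entries in $[0,1]$ is \emph{$\theta$-ranked}
if the actions $a$ of the players $i$ have independent random \emph{ranks}
$r_i(a)\in\{0,\dots,T+1\}$ such that:
\begin{enumerate}
\item every player $i$ has an action $a_i^*$ whose rank is always $T+1$;
\item $|M_{ij}(a,b)-H_{ij}(a,b)|\le\theta$ for all $i\ne j$ and $a,b$, where
$H_{ij}(a,b)=\Pr[r_i(a)>r_j(b)]$.
\end{enumerate}
The \emph{top mass} of a profile $x$ is
$\tau(x)=\sum_j\sum_bx_j(b)\Pr[r_j(b)=T+1]$.
\end{definition}

\begin{lemma}\label{lem:ranked}
In a $\theta$-ranked game, every profile $x$ satisfies
$f(x)\ge1-D_T-2\tau(x)-2k\theta$.
\end{lemma}

\begin{proof}
A local payoff is a product of fewer than $k$ numbers in $[0,1]$. Replacing each
$M_{ij}$ by $H_{ij}$ therefore changes payoffs by at most $k\theta$, and regrets
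by at most $2k\theta$. So it suffices to prove $f(x)\ge1-D_T-2\tau(x)$ when
$M_{ij}=H_{ij}$.

Let $L_j$ be the rank of an action drawn from $x_j$, independently for each $j$,
and put $F_j(\ell)=\Pr[L_j<\ell]$. Then $(H_{ij}x_j)(a)=\E F_j(r_i(a))$. In
particular, for every $i$, the action $a_i^*$ earns
\[
\sum_Sw_{iS}\prod_{j\in S}\Pr[L_j\le T]\ge1-\tau(x).
\]

The functions $F_j$ are nonnegative and nondecreasing. Chebyshev's association
inequality, applied repeatedly, gives
$\prod_{j\in S}\E F_j(r_i(a))\le\E\prod_{j\in S}F_j(r_i(a))$. Averaging over
$a\sim x_i$ in~\eqref{eq:product}, we obtain
\[
u_{iS}(x)\le\Pr[L_i>L_j\text{ for all }j\in S].
\]
Let $p_j$ be the distribution of $\min(L_j,T)$. This truncation changes some
$L_j$ with probability at most $\tau(x)$, so $u_i(x)\le W_i(p)+\tau(x)$. Some
player has $W_i(p)\le D_T$, and that player's regret is at least
$1-D_T-2\tau(x)$.
\end{proof}

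\section{The adversary}\label{sec:adversary}

In this section we prove Theorem~\ref{thm:main}. We fix the algorithm, and put
$\rho=\eta/(10k)\le\frac1{20}$. The following lemma selects about a
$\rho$-fraction of a set of actions, in a way that given strategies cannot
detect.

\begin{lemma}\label{lem:split}
Let $A\subseteq[n]$, and let $Z\subseteq\Delta_n$ be finite. There is a vector
$\phi\in[0,1]^n$, supported on $A$, such that $\phi-\rho\one_A$ is orthogonal to
every $z\in Z$, and at least $\rho|A|-|Z|-1$ entries of $\phi$ are equal to $1$.
\end{lemma}

\begin{proof}
Consider the vectors $\phi\in[0,1]^A$ with $\sum_{a\in A}\phi(a)=\rho|A|$ and
$\sum_{a\in A}\phi(a)z(a)=\rho z(A)$ for all $z\in Z$. They form a polytope,
which contains the constant vector $\rho$. Take a vertex of it, and extend it by
zeros. There are $|Z|+1$ equations, so at most $|Z|+1$ entries of the vertex lie
strictly between $0$ and $1$. The claim follows because the entries sum to
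$\rho|A|$.
\end{proof}

\paragraph{The construction.}
For every player $j$, start with $A_j^0=[n]$, $\phi_j^0=\one_{[n]}$ and
$g_j^0=(1-\rho)\one_{[n]}$. The adversary performs steps $t=1,\dots,T+1$.

Step $t\le T$ takes place when the queries of round $t$ have been announced. In
this step, $Z_j^t$ is the set of strategies of player $j$ that occur in the
queries of rounds $1,\dots,t$. Step $T+1$ takes place when the output $x$ has
been announced, and uses $Z_j^{T+1}=Z_j^T\cup\{x_j\}$.

In step $t$, the adversary applies Lemma~\ref{lem:split} to $A_j^{t-1}$ and
$Z_j^t$ to obtain $\phi_j^t$, and defines
\[
A_j^t=\{a:\phi_j^t(a)=1\}\subseteq A_j^{t-1},\qquad
g_j^t=\phi_j^t-\rho\one_{A_j^{t-1}}.
\]
It then forms the matrices
\begin{equation}\label{eq:matrices}
M_{ij}^t=\frac1{1+4\rho}\Bigl(2\rho J+\sum_{s=1}^tg_i^s\,(g_j^{s-1}-g_j^s)^\top\Bigr).
\end{equation}
If $t\le T$, it answers the queries of round $t$ according to the product game of
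the matrices $M_{ij}^t$. The \emph{final game} is the product game of
$M_{ij}=M_{ij}^{T+1}$.

For every $s\ge1$, the construction ensures that
\begin{equation}\label{eq:properties}
g_j^s\text{ is orthogonal to }Z_j^s,\quad
\text{vanishes outside }A_j^{s-1},\quad
\text{and equals }1-\rho\text{ on }A_j^s.
\end{equation}

\paragraph{The analysis.}
We first show that later steps do not disturb earlier answers.

\begin{lemma}\label{lem:consistent}
Every answer of the adversary is correct for the final game.
\end{lemma}

\begin{proof}
Let $z$ be a query of round $t$. The matrix $M_{ij}-M_{ij}^t$ is a linear
combination of the matrices $g_i^s(g_j^{s-1}-g_j^s)^\top$ with $s>t$. For such
$s$, both $g_j^{s-1}$ and $g_j^s$ are orthogonal to $z_j$. Hence
\begin{equation}\label{eq:right}
M_{ij}z_j=M_{ij}^tz_j\qquad\text{for all }i\ne j.
\end{equation}
By~\eqref{eq:product}, the gradient of $u_{iS}$ with respect to $z_i$ is the
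entrywise product of these vectors over $j\in S$, so it was reported correctly.

For $j\in S$, the gradient of $u_{iS}$ with respect to $z_j$ is $M_{ij}^\top y$,
where
\[
y(a)=z_i(a)\prod_{l\in S\setminus\{j\}}(M_{il}z_l)(a).
\]
By~\eqref{eq:right}, the adversary reported $(M_{ij}^t)^\top y$ for the same
vector $y$. The vectors $g_i^1,\dots,g_i^t$ are constant on $A_i^t$, and
therefore so is each $M_{il}^tz_l$. Thus, on the set $A_i^t$, the vector $y$ is a
scalar multiple of $z_i$. For $s>t$, the vector $g_i^s$ vanishes outside $A_i^t$
and is orthogonal to $z_i$, by~\eqref{eq:properties}. It is therefore orthogonal
to $y$, which gives $M_{ij}^\top y=(M_{ij}^t)^\top y$. The function $u_{iS}$ has
no other variables.
\end{proof}

\begin{lemma}\label{lem:final}
The final game is $4\rho$-ranked, and $\tau(x)\le k\rho$.
\end{lemma}

\begin{proof}
The vector $\phi_j^t$ is supported on $A_j^{t-1}$, where $\phi_j^{t-1}$ equals
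$1$. Hence $1=\phi_j^0(a)\ge\phi_j^1(a)\ge\dots\ge\phi_j^{T+1}(a)\ge0$, and we
can define the ranks by
\[
\Pr[r_j(a)\ge t]=\phi_j^t(a),\qquad t=0,\dots,T+1.
\]

Since $|Z_j^t|\le TQ+1$, Lemma~\ref{lem:split} gives
$|A_j^t|\ge\rho|A_j^{t-1}|-(TQ+2)$. Therefore
\[
|A_j^{T+1}|\ge\rho^{T+1}n-\frac{TQ+2}{1-\rho}>\rho^{T+1}n-4TQ\ge0,
\]
by the assumption on $n$. Any element of $A_j^{T+1}$ can serve as $a_j^*$.

Next, fix $i\ne j$ and $a,b$. For $1\le s\le T+1$, put
\[
\pi_s=\phi_j^{s-1}(b)-\phi_j^s(b)=\Pr[r_j(b)=s-1],\qquad
\psi_s=g_j^{s-1}(b)-g_j^s(b).
\]
Then $H_{ij}(a,b)=\sum_s\phi_i^s(a)\pi_s$. Call this number $H$, and let
$K=\sum_sg_i^s(a)\psi_s$. We have $\psi_1=\pi_1$. For $s\ge2$, we have
$\psi_s=\pi_s-\rho$ if $b\in A_j^{s-2}\setminus A_j^{s-1}$, and $\psi_s=\pi_s$
otherwise. These sets are disjoint, so $\sum_s|\psi_s-\pi_s|\le\rho$. Hence
\[
|K-H|\le\sum_s|g_i^s(a)|\,|\psi_s-\pi_s|+\sum_s|g_i^s(a)-\phi_i^s(a)|\,\pi_s\le2\rho.
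\]
It follows from~\eqref{eq:matrices} that $M_{ij}(a,b)=(K+2\rho)/(1+4\rho)$ lies
in $[0,1]$, and that
\[
|M_{ij}(a,b)-H|=\frac{|K-H+2\rho(1-2H)|}{1+4\rho}\le4\rho.
\]

Finally, $g_j^{T+1}$ is orthogonal to $x_j$, so
$\sum_bx_j(b)\phi_j^{T+1}(b)=\rho\,x_j(A_j^T)\le\rho$. Summing over $j$ gives
$\tau(x)\le k\rho$.
\end{proof}

By Lemma~\ref{lem:consistent}, the algorithm outputs $x$ when it is run on the
final game. Lemmas~\ref{lem:ranked} and~\ref{lem:final} then give
$f(x)\ge1-D_T-2k\rho-8k\rho=1-D_T-\eta$. This proves Theorem~\ref{thm:main}.

\section{Applications}

By Theorems~\ref{thm:upper} and~\ref{thm:main}, finding the optimal guarantee for
a class of games reduces to computing a dice value. We now do this for the
classes listed in the introduction.

\subsection{Normal-form games}

\begin{corollary}\label{cor:normal}
For graphical games,
\[
D_1=\max_{\alpha\in[0,1]^k}\ \min_i\ \alpha_i\prod_{j\in N(i)}(1-\alpha_j).
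\]
For general $k$-player games, $D_1=(k-1)^{k-1}/k^k$. Moreover, $D_T\le1/k$, with
equality if and only if $T\ge k$.
\end{corollary}

The first expression is the largest common probability of bad events allowed by
the criterion of the asymmetric Lov\'asz Local Lemma on the same directed graph.

\begin{proof}
The first formula is the definition of $D_1$, with $\alpha_i=p_i(1)$. For general
$k$-player games, the product of the $k$ winning probabilities is
$\prod_i\alpha_i(1-\alpha_i)^{k-1}$. Each factor is at most $(k-1)^{k-1}/k^k$, so
the smallest winning probability is too. The choice $\alpha_i=1/k$ attains this
bound.

At most one player wins, so $D_T\le1/k$. If $T\ge k$, let die $i$ show $i$ with
probability $1/i$, and $0$ otherwise. Then
$W_i=\frac1i\prod_{j>i}(1-\frac1j)=\frac1k$.

Conversely, suppose that $W_i\ge1/k$ for all $i$. Then a tie for the highest roll
has probability zero. Let $t_i$ be the largest face in the support of $p_i$.
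Player $i$ sometimes wins, so every other die sometimes shows less than $t_i$,
and in particular $t_i\ge1$. If $t_i=t_j$ for some $i\ne j$, then $i$ and $j$
would tie for the highest roll with positive probability. So $t_1,\dots,t_k$ are
distinct, and $T\ge k$.
\end{proof}

For two players, this shows that one round achieves $\frac34$ and no better, and
that two rounds achieve $\frac12$. We can also determine the cost of going below
$\frac12$.

\begin{corollary}\label{cor:two}
Fix $0<\eps<\frac12$. A deterministic algorithm with at most $\sqrt n$ gradient
queries per round needs $\Omega(\log n)$ rounds to find an $\eps$-NE of a
bimatrix game, even if $R+C=J$. Conversely, $O(\log n)$ gradient queries suffice
if $R+C=J$, and they suffice for all bimatrix games if $\eps>(3-\sqrt5)/2$.
\end{corollary}

\begin{proof}
For the lower bound, take $k=2$ and $0<\eta<\frac12-\eps$. Consider the
constant-sum game with
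\[
R=\tfrac12(J+M_{12}-M_{21}^\top),\qquad C=J-R.
\]
Its gradients at a profile are determined by those of the product game at the
same profile. We can therefore run the adversary of Section~\ref{sec:adversary},
as long as $T\le c\log n$ for a suitable $c=c(\eta)>0$. By
Lemma~\ref{lem:final},
\[
(M_{12}x_2)(a_1^*)\ge1-\tau(x)-4\rho\ge1-6\rho,\qquad
(M_{21}^\top x_2)(a_1^*)\le4\rho,
\]
where the second bound holds because no rank exceeds $T+1$. So $a_1^*$ earns at
least $1-5\rho$, and by symmetry so does $a_2^*$. The actual payoffs sum to $1$.
Hence $f(x)\ge\frac12-5\rho>\eps$.

The upper bounds follow from known algorithms. For a matrix $G$ with entries in
$[-1,1]$, multiplicative weights~\cite{FSch} deterministically finds
$x,y\in\Delta_n$ with $\max_a(Gy)(a)-\min_b(G^\top x)(b)\le\delta$, using
$O(\log n/\delta^2)$ products of $G$ and $G^\top$ with probability vectors.
Taking $G=R$ settles the constant-sum case.

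For a general game, take $G=R-C$ and use the rounding of Bosse, Byrka and
Markakis~\cite{BBM}, which we recall. Let $\alpha=(3-\sqrt5)/2$, so that
$(1-\alpha)^2=\alpha$. If $(x,y)$ is not an $\alpha$-NE, assume by symmetry that
the row player's regret exceeds $\alpha$. Let $a$ be a best response to $y$, and
let $b$ be a best response to $e_a$. From $(Gy)(a)\le x^\top Gy+\delta$ we get
$(Cy)(a)\ge\alpha-\delta$. In the profile $(e_a,(1-\alpha)y+\alpha e_b)$, the two
regrets are at most $\alpha$ and $(1-\alpha)(1-\alpha+\delta)\le\alpha+\delta$.
This takes two more queries.
\end{proof}

\subsection{Polymatrix games}

Call a network \emph{$d$-uniform} if all sets of positive weight have size $d$.
Polymatrix games are the case $d=1$. Define
\[
\gamma_0=0,\qquad\gamma_{t+1}=\frac{d^d}{(d+1)^{d+1}(1-\gamma_t)^d}.
\]

\begin{corollary}\label{cor:uniform}
Every $d$-uniform network has $D_T\ge\gamma_T$. The network on $k>d$ players that
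weights all sets of size $d$ equally has $D_T\le\gamma_T+\binom{d+1}2/k$.
\end{corollary}

\begin{proof}
Roll one die with faces $0,\dots,t$ independently $d+1$ times. Let $\gamma'_t$ be
the largest possible probability that the first roll strictly exceeds the others.
Then $\gamma'_0=0$, and $\gamma'_t\le1/(d+1)$ by symmetry. Giving the top face
probability $1-\alpha$, we find
\[
\gamma'_{t+1}=\max_{\alpha\in[0,1]}\bigl((1-\alpha)\alpha^d+\alpha^{d+1}\gamma'_t\bigr).
\]
The maximum is attained at $\alpha=d/((d+1)(1-\gamma'_t))\le1$, and equals
$\alpha^d/(d+1)$. Hence $\gamma'_t=\gamma_t$. Giving all players the same optimal
die proves the first claim.

For the second claim, fix any dice. The average of the $W_i$ is the probability
that the first of $d+1$ distinct random players rolls more than the others. If we
sample the players with replacement instead, and roll afresh each time, this
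probability changes by at most $\binom{d+1}2/k$. The rolls are then independent
samples from the average die, so the new probability is at most $\gamma_T$.
\end{proof}

For $d=1$ we have $\gamma_T=T/(2T+2)$, which is attained by the fair die. With
fair dice, each $a_i^t$ in Algorithm 1 is a best response to the empirical
distribution of the earlier actions. This is fictitious play. Its guarantee
$\frac12+\frac1{2T+2}$ is therefore the best that any first-order algorithm can
give for all polymatrix games. Equivalently, for $0<\delta<\frac14$, exactly
$\lceil\frac1{2\delta}\rceil-1$ rounds are necessary and sufficient for a
$(\frac12+\delta)$-NE. By Theorem~\ref{thm:random}, randomization does not reduce
this number for payoff-vector queries.

\subsection{Directed rings}

In a \emph{directed ring}, $N(i)=\{i-1\}$, with indices taken modulo $k$. Here
the dice problem is the classical problem of intransitive dice. For $k\ge3$,
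put $\lambda=1/(4\cos^2\frac\pi{k+2})$. It is known that all independent real
random variables $X_1,\dots,X_k$ satisfy
$\min_i\Pr[X_i>X_{i-1}]\le1-\lambda$~\cite{Usi,Kom}.

\begin{corollary}
A directed ring with $k\ge3$ players has $1-D_T=\lambda$ for every $T\ge2k$.
\end{corollary}

\begin{proof}
It remains to check that the known extremal dice fit on the faces $0,\dots,2k$.
Put $\omega=\pi/(k+2)$ and $h_i=\sin((i+1)\omega)/(2\cos\omega\,\sin i\omega)$
for $i\in[k]$. These numbers are positive, and they satisfy $h_1=1$,
$h_k=\lambda$, and $(1-h_i)h_{i-1}=\lambda$ for $i\ge2$. Let die $i$ show $k+i$
with probability $h_i$, and $i$ otherwise. A player $i\ge2$ fails to win with
probability $(1-h_i)h_{i-1}=\lambda$. Player $1$ always rolls $k+1$, and fails to
win with probability $h_k=\lambda$.
\end{proof}

The optimal guarantee is thus $(3-\sqrt5)/2$ for three players and $\frac13$ for
four, and it tends to $\frac14$ as the ring grows.

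\section{Conclusions and open questions}

We have found the optimal approximation guarantee of deterministic first-order
algorithms on every network, for up to logarithmically many rounds. In this
range, nothing is gained in the worst case by going beyond a weighted form of
fictitious play.

Two questions remain. Firstly, our bound for randomized algorithms covers only
$O(\log\log n)$ rounds of payoff-vector queries. The adversary of
Section~\ref{sec:adversary} needs to see the queries, so extending that bound to
$\Omega(\log n)$ rounds seems to need a different family of games. Secondly, the
algorithm that beats $\frac12$ in Corollary~\ref{cor:two} uses the derivative of
each payoff with respect to the opponent's strategy. We do not know whether
polylogarithmically many payoff-vector queries, which are all that the usual
learning dynamics observe, can beat $\frac12$ in every bimatrix game.

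\appendix
\section{Proof of Theorem~\ref{thm:random}}\label{app:random}

We give a distribution over games on which every deterministic algorithm has
$f(x)\ge1-D_T-\eta$ with probability at least $1-\eta$. The theorem then follows
by averaging over the random choices of the algorithm. As usual, algorithms are
assumed to be measurable.

\paragraph{The random game.}
Let $m=\lfloor n^{1/4^T}\rfloor$, so that
\begin{equation}\label{eq:m}
m\ge1024\,k^4Q\ln n/\eta^4.
\end{equation}
Put $n_0=n$, $n_t=m^{4^{T-t}}$ for $1\le t\le T$, and $n_{T+1}=1$. Then
$n_{t-1}\ge n_t^4$ for $1\le t\le T$, and $\sum_{t=1}^T1/n_t\le2/m$.

Independently for each player $j$, let $A_j^0=[n]$, and let $A_j^t$ be a
uniformly random subset of $A_j^{t-1}$ of size $n_t$, for $t=1,\dots,T+1$. Once
these sets are drawn, the ranks are deterministic: $r_j(a)$ is the largest $t$
with $a\in A_j^t$. Thus $H_{ij}(a,b)$ is the indicator of $r_i(a)>r_j(b)$. Define
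\[
M_{ij}=\beta J+(1-2\beta)H_{ij}+\sigma G_{ij},\qquad
\beta=\frac\eta{8k},\qquad\sigma=\frac\beta{\sqrt{8\ln n}},
\]
where the matrices $G_{ij}$ have independent standard Gaussian entries.

Let $\mathcal V$ be the event that all entries of all $\sigma G_{ij}$ lie in
$[-\beta,\beta]$. By the Gaussian tail bound, $\mathcal V$ fails with probability
at most $k^2n^2\cdot2n^{-4}\le\frac14$. When $\mathcal V$ holds, the product game
is $2\beta$-ranked. We run the algorithm on the product game whether or not
$\mathcal V$ holds, and prove the following.

\begin{lemma}\label{lem:hidden}
The output satisfies $\Pr[\tau(x)>\eta/4]\le3\eta/4$.
\end{lemma}

\begin{proof}
By~\eqref{eq:product}, the answer to a payoff-vector query $z$ is determined by
the vectors $M_{ij}z_j$. We orthonormalize the queries. For each player $j$ and
round $t$, choose an $n\times Q$ matrix $B_j^t$ such that the columns of
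$B_j^1,\dots,B_j^t$ are orthonormal, and their span contains all strategies of
$j$ queried so far. There is room for this because $TQ\le n$. We reveal the
matrices $Y_{ij}^t=M_{ij}B_j^t$, and write $Y^t$ for the collection of all of
them. The matrices $B_j^t$ are then functions of $Y^1,\dots,Y^{t-1}$, and the
output is a function of $Y^1,\dots,Y^T$.

Condition on all the sets and on $Y^1,\dots,Y^{t-1}$. By induction on $t$ and the
rotation invariance of the Gaussian distribution, the restriction of $G_{ij}$ to
the orthogonal complement of the columns of $B_j^1,\dots,B_j^{t-1}$ is still
standard Gaussian, independently over the pairs $(i,j)$. So the process has the
same distribution as
\begin{equation}\label{eq:real}
Y_{ij}^t=\bigl(\beta J+(1-2\beta)H_{ij}\bigr)B_j^t+\sigma N_{ij}^t,
\end{equation}
where the $N_{ij}^t$ are fresh standard Gaussian matrices. We call this the
\emph{real} process.

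Let $H_{ij}^t$ be obtained from $H_{ij}$ by replacing the rows in $A_i^t$ with
all-ones rows. This matrix depends only on the sets with superscript at most $t$.
The \emph{ideal} process uses $H_{ij}^t$ in place of $H_{ij}$
in~\eqref{eq:real}. It has the following property, for every $t\le T+1$: given
$Y^1,\dots,Y^{t-1}$ and the sets with superscript less than $t$, each $A_j^t$ is
still a uniformly random subset of $A_j^{t-1}$ of size $n_t$.

Taking $t=T+1$, we see that $\E\tau(x)\le k/m$ in the ideal process. By Markov's
inequality and~\eqref{eq:m}, the event $\tau(x)>\eta/4$ has probability at most
$4k/(\eta m)\le\eta/4$ in that process.

It remains to compare the two processes. For $t\le T$, the matrix
$H_{ij}^t-H_{ij}$ has entries in $\{0,1\}$, and it vanishes outside
$A_i^t\times A_j^t$. If $q$ is a column of $B_j^t$, then the Cauchy--Schwarz
inequality gives
\[
\|(H_{ij}^t-H_{ij})q\|_2^2\le n_t^2\sum_{b\in A_j^t}q(b)^2.
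\]
By the property above, the right side has expectation at most
$n_t^3/n_{t-1}\le1/n_t$ in the ideal process. Two Gaussian distributions with
covariance $\sigma^2I$ and means $\mu,\mu'$ have relative entropy
$\|\mu-\mu'\|_2^2/(2\sigma^2)$. We apply the chain rule to the joint distribution
of the sets and the answers, and obtain
\[
\mathrm{KL}(\text{ideal}\,\|\,\text{real})
\le\frac{k^2Q}{2\sigma^2}\sum_{t=1}^T\frac1{n_t}
\le\frac{512\,k^4Q\ln n}{\eta^2m}\le\frac{\eta^2}2.
\]
By Pinsker's inequality, the total variation distance between the processes is at
most $\eta/2$. So the event $\tau(x)>\eta/4$ has probability at most $3\eta/4$ in
the real process.
\end{proof}

Our distribution is the random game conditioned on $\mathcal V$. Since
$\Pr[\mathcal V]\ge\frac34$, Lemma~\ref{lem:hidden} shows that $\tau(x)\le\eta/4$
with conditional probability at least $1-\eta$. In that case,
Lemma~\ref{lem:ranked} gives
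\[
f(x)\ge1-D_T-\eta/2-4k\beta=1-D_T-\eta.
\]
This proves Theorem~\ref{thm:random}.

\end{document}
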